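\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Bigabs}[1]{\Bigl\lvert#1\Bigr\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\st}{\: :\:}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\length}{length}

\title[Oscillations on spheres]{Oscillations on spheres and the approximation of cycles in Euclidean space}
\author{Claude}
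\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The space \(D_k(\R^n)\), which lies between the critical Sobolev spaces and \(\mathrm{BMO}\), consists of the functions that act on closed \(k\)-forms in \(L^1\). We answer Van Schaftingen's question of its geometric characterization. When \(n \ge 4\), its seminorm can be computed, up to a constant, on embedded spheres of dimension \(n-k\) if and only if \(n - k \ne 2\). Embedded manifolds always suffice and round spheres never do. In the exceptional dimension, we construct closed surfaces in \(\R^4\) that cannot be approximated by linear combinations of Lipschitz spheres of comparable total area, even when cancellations are allowed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let \(n \ge 2\), let \(k \in \{1, \dotsc, n-1\}\) and set \(m = n - k\). A function \(u\) on \(\R^n\) belongs to the space \(D_k(\R^n)\) of J.\thinspace Van Schaftingen \cite{VS2006} when
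\[
 \norm{u}_{D_k} = \sup \Bigl\{ \Bigabs{\int_{\R^n} u\, \phi \dif x} \st \phi \in C^\infty_c(\R^n; {\textstyle\bigwedge^k} \R^n),\ d\phi = 0,\ \norm{\phi}_{L^1} \le 1 \Bigr\}
\]
is finite. Our subject is the problem of recognizing such functions from their integrals on simple \(m\)-dimensional surfaces.

These spaces describe the compensation phenomenon found by J.\thinspace Bourgain, H.\thinspace Brezis and P.\thinspace Mironescu \cite{BBM2004,BB2004} (see also \cite{VS2004}): closed integrable forms act on functions that need not be bounded. One has the strict inclusions \cite{VS2006}
\[
 \dot W^{1,n}(\R^n) \subset D_{n-1}(\R^n) \subset \dotsb \subset D_1(\R^n) \subset \mathrm{BMO}(\R^n).
\]
Local versions have been studied by A.\thinspace Butaev \cite{Butaev}.

By Hodge duality, a closed \(k\)-form is an \(m\)-dimensional current without boundary. We call \emph{\(m\)-cycle} a compactly supported \(m\)-current \(T = \vec T\, \norm{T}\) of finite mass \(\M(T)\) such that \(\partial T = 0\). Multivectors carry the Euclidean norm. When \(u\) is continuous, we write
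\[
 T[u] = \int_{\R^n} u\, \vec T \dif \norm{T} \in {\textstyle\bigwedge_m} \R^n.
\]
This quantity vanishes when \(u\) is constant, so it measures an oscillation of \(u\) along \(T\). By mollification,
\begin{equation}
\label{eqEasy}
 \abs{T[u]} \le \norm{u}_{D_k}\, \M(T).
\end{equation}

\begin{definition}
A family \(\mathcal{S}\) of \(m\)-cycles \emph{determines} \(D_k(\R^n)\) if there exists \(C > 0\) such that for every \(u \in C(\R^n)\),
\[
 \norm{u}_{D_k} \le C \sup_{S \in \mathcal{S} \setminus \{0\}} \frac{\abs{S[u]}}{\M(S)}.
\]
\end{definition}

\begin{theorem}[Van Schaftingen \cite{VS2006}]
\label{theoremKnown}
Real polyhedral \(m\)-cycles determine \(D_k(\R^n)\). Boundaries of bounded domains determine \(D_1(\R^n)\), and closed curves determine \(D_{n-1}(\R^n)\).
\end{theorem}

The last two statements reflect the coarea formula and the decomposition of solenoidal charges by S.\thinspace Smirnov \cite{Smirnov}. No comparable description was known when \(1 < k < n-1\). Among the problems that close \cite{VS2006} is the question whether real polyhedral cycles can be replaced by integral ones, by embedded manifolds, by embedded spheres, or even by round spheres.

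We show that connected embedded manifolds always determine \(D_k(\R^n)\) (proposition~\ref{propositionDetermine}) and that round spheres never do (proposition~\ref{propositionRound}). For embedded spheres, exactly one dimension is exceptional.

\begin{theorem}
\label{theoremSpheres}
Let \(n \ge 4\) and \(k \in \{1, \dotsc, n-1\}\). The smoothly embedded oriented spheres of dimension \(n-k\) determine \(D_k(\R^n)\) if and only if \(n - k \ne 2\).
\end{theorem}

This settles the question in the whole range \(1 < k < n-1\). The sufficiency part holds for every \(n \ge 2\), so that surfaces in \(\R^3\) are the only case that we do not treat. It follows from an approximation of polyhedral cycles by sums of embedded spheres without loss of mass (proposition~\ref{propositionApproximation}). The principle that topology can be removed at no cost in dimension at least three goes back to the work of B.\thinspace White on least-area mappings \cite{White}. For the approximation of integral cycles by smooth submanifolds of unrestricted topology, see \cite{ABCD}.

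The failure in dimension two persists when the spheres are allowed to be singular. For a Lipschitz map \(f : \Sph^2 \to \R^n\), let \(\Area(f)\) be the integral of its Jacobian, that is, its area counted with multiplicity.

\begin{theorem}
\label{theoremFunction}
If \(n \ge 4\), there exists \(u \in C^\infty(\R^n) \setminus D_{n-2}(\R^n)\) such that for every Lipschitz map \(f : \Sph^2 \to \R^n\),
\[
 \bigl\lvert (f_\# \Sph^2)[u] \bigr\rvert \le \Area(f).
\]
\end{theorem}

The same construction has a purely geometric consequence.

\begin{theorem}
\label{theoremSurface}
If \(n \ge 4\), then for every \(\Lambda > 0\) there exists a closed connected oriented smooth surface \(\Sigma \subset \R^n\) with the following property. Whenever finite sums \(\sum_i \lambda_{j,i}\, (f_{j,i})_\# \Sph^2\), with \(\lambda_{j,i} \in \R\) and \(f_{j,i} : \Sph^2 \to \R^n\) Lipschitz, converge weakly to \(\Sigma\) as \(j \to \infty\), one has
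\[
 \liminf_{j \to \infty} \sum_i \abs{\lambda_{j,i}} \Area(f_{j,i}) \ge \Lambda\, \Ha^2(\Sigma).
\]
\end{theorem}

The closest earlier result is due to A.\thinspace Schioppa \cite{Schioppa}. Answering a form of a question of F.\thinspace Morgan, he constructed normal \(m\)-currents in \(\R^{m+2}\) with purely \(2\)-unrectifiable support, which are therefore not integrals of rectifiable currents. We borrow his scheme of replacing flat pieces, at many scales, by multivalued graphs of amplitude \(\delta\), each generation costing only \(\delta^2\) in mass. Unrectifiability does not account for theorem~\ref{theoremSurface}, however, since it occurs in every dimension \(m \ge 2\) whereas approximation by spheres is possible when \(m \ge 3\). Our obstruction is topological. We use graphs of genus three and prove that a sphere which follows such a graph, with any degree, must spend a proportion \(\delta\) of the corresponding area away from it. The proof combines slicing, the straightening of simplices of Gromov and Thurston \cite{Gromov}, and an integration by parts against linear functions \cite[proposition 4.3]{VS2006}, \cite[lemma 2.2]{BVS}.

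One can also ask for metric rather than topological control on the test cycles. We say that an integral \(m\)-cycle \(S\) has \emph{density at most \(K\)} if \(\norm{S}(B_r(p)) \le K r^m\) for every ball. F.\thinspace Hernandez and D.\thinspace Spector have decomposed closed curves into closed curves of bounded density and comparable total length \cite{HS}, and R.\thinspace Young has decomposed cycles modulo an integer into uniformly rectifiable pieces \cite{Young}. In intermediate dimensions, cycles of bounded density do not determine \(D_k(\R^n)\).

\begin{theorem}
\label{theoremDensity}
If \(2 \le k \le n-2\), there exists \(u \in C^\infty(\R^n) \setminus D_k(\R^n)\) such that for every \(K > 0\) there is \(C_K > 0\) with \(\abs{S[u]} \le C_K \M(S)\) for every integral \((n-k)\)-cycle \(S\) of density at most \(K\).
\end{theorem}

In particular, when \(3 \le m \le n-2\) the spheres of theorem~\ref{theoremSpheres} cannot be taken uniformly bi-Lipschitz to round ones. The corresponding statement about decompositions of currents is essentially a consequence of \cite{Schioppa}; what theorem~\ref{theoremDensity} adds is that a single scalar function detects the failure.

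Finally, it was also asked in \cite{VS2006} whether the \(D_k\) seminorm controls traces in \(\mathrm{BMO}\) on planes of dimension \(n-k\). Proposition~\ref{propositionTrace} gives a negative answer.

\section{Approximation of cycles by embedded spheres}

In this section \(1 \le m \le n-1\). We use freely the basic theory of currents \cite{Federer}, as well as general position, isotopy extension and tubular neighbourhoods \cite{Hirsch}.

\begin{proposition}
\label{propositionApproximation}
Let \(P\) be an integral polyhedral \(m\)-cycle in \(\R^n\). There exist finite families \((\Sigma_{j,i})_i\) of closed connected oriented smooth \(m\)-dimensional submanifolds, all contained in a fixed ball, such that as \(j \to \infty\),
\[
 \sum_i \Sigma_{j,i} \rightharpoonup P
 \qquad\text{and}\qquad
 \sum_i \Ha^m(\Sigma_{j,i}) \to \M(P).
\]
If \(m \ne 2\), every \(\Sigma_{j,i}\) can be taken diffeomorphic to \(\Sph^m\).
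\end{proposition}

By a \emph{handlebody} we mean a compact connected oriented smooth \((m+1)\)-dimensional submanifold of \(\R^n\) built from handles of index \(0\) and \(1\). We begin by approximating \(P\) with boundaries of handlebodies.

\begin{lemma}
\label{lemmaHandlebody}
There exist finite families \((H_{j,i})_i\) of handlebodies, all contained in a fixed ball, such that \(\sum_i \partial H_{j,i} \rightharpoonup P\) and \(\sum_i \Ha^m(\partial H_{j,i}) \to \M(P)\).
\end{lemma}

\begin{proof}
Write \(P = \partial A\), where \(A = \sum_\sigma \theta_\sigma \sigma\) is an integral \((m+1)\)-chain of a finite simplicial complex in \(\R^n\), oriented so that \(\theta_\sigma > 0\). When \(n = m+1\), the chain \(A\) is an integer-valued function. By the coarea formula we can then treat its level sets separately, and assume that it is a characteristic function.

For each \(\sigma\), fix distinct vectors \(s_{\sigma,1}, \dotsc, s_{\sigma,\theta_\sigma}\) orthogonal to \(\sigma\) (the zero vector if \(n = m+1\)). Let \(\sigma_\varepsilon\) be the set of points of \(\sigma\) at distance at least \(\varepsilon\) from \(\partial \sigma\). If the vectors are short enough, the \emph{plates} \(\sigma_\varepsilon + \varepsilon s_{\sigma,i}\) are pairwise disjoint for every small \(\varepsilon\).

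For each \(m\)-face \(\tau\), fix an \(m\)-simplex \(\tau'\) in the relative interior of \(\tau\), and use the coordinates \(\tau' \times \tau^\perp\). When \(\varepsilon\) is small, the plates meet \(\tau' \times B_{3\varepsilon}\) in sets \(\tau' \times \varepsilon I\). Here \(I\) ranges over a family of disjoint segments, independent of \(\varepsilon\), which start on the boundary of the ball \(B_3 \subset \tau^\perp\) and end inside it. Each segment carries the incidence sign of its simplex along \(\tau\), and the sum of these signs is the multiplicity of \(\tau\) in \(P\).

We join inner ends of opposite signs in pairs, until all the free ends have the same sign. The joining arcs \(\gamma \subset B_3\) are to be disjoint, to prolong the segments smoothly, and to meet them nowhere else. If \(\dim \tau^\perp \ge 3\), this is possible by general position. If \(\dim \tau^\perp = 2\), one repeatedly joins two free ends of opposite signs that are adjacent in the cyclic order. If \(\dim \tau^\perp = 1\), there are at most two segments.

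The union \(H\) of the plates and of the bands \(\tau' \times \varepsilon \gamma\) is an embedded \((m+1)\)-manifold with corners. The plates are \(0\)-handles and the bands are \(1\)-handles. The orientations of the plates extend across the bands because paired signs are opposite. The boundary of \(H\) contains one translate of \(\tau'\) for each free end. These translates are at distance \(O(\varepsilon)\) from \(\tau'\), and their number and orientation give the multiplicity of \(\tau\) in \(P\). The rest of \(\partial H\) has measure at most
\[
 C \Bigl( \varepsilon + \sum_\tau \Ha^m(\tau \setminus \tau') \Bigr),
\]
where \(C\) depends on \(A\) and on the arcs only. We round the corners, take the connected components, and let \(\varepsilon \to 0\) and then \(\tau' \to \tau\).
\end{proof}

The dimension enters when we cancel the \(1\)-handles.

\begin{lemma}
\label{lemmaCancel}
Let \(m \ge 3\) and let \(H\) be a handlebody contained in an open ball \(O \subset \R^n\). There exist smoothly embedded oriented \((m+1)\)-balls \(H_\varepsilon \subset O\) such that \(\M(\partial H_\varepsilon - \partial H) \to 0\) as \(\varepsilon \to 0\).
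\end{lemma}

\begin{proof}
After merging the \(0\)-handles along a spanning tree, \(H\) is a ball with finitely many \(1\)-handles. Let \(\Gamma \subset H\) be a wedge of circles which is a spine of \(H\), and enlarge \(H\) by an outer collar \(\partial H \times [0,1]\). We claim that there exist disjoint circles \(\gamma_i \subset \partial H\) and disjoint embedded discs \(\Delta_i \subset O\) such that
\begin{itemize}
\item \(\gamma_i\) crosses the belt sphere of the \(i\)-th handle once, transversally, and avoids the other \(1\)-handles;
\item \(\Delta_i \cap H = \partial \Delta_i = \gamma_i\), and \(\Delta_i\) coincides with \(\gamma_i \times [0,1]\) near \(\gamma_i\).
\end{itemize}

Assume first that \(n \ge 5\), and choose any circles with the first property. A loop in \(O \setminus H\) bounds a singular disc which, by general position, avoids \(\Gamma\). There is a diffeomorphism of \(O\) which is the identity near the loop and which maps \(H\) into a neighbourhood of \(\Gamma\) disjoint from this disc. The preimage of the disc avoids \(H\), so \(O \setminus H\) is simply connected. The annuli \(\gamma_i \times [0,1]\) thus extend to singular discs meeting \(H\) only along \(\gamma_i\). Since \(n \ge 5\), general position makes them embedded and disjoint.

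If \(n = 4\), then \(m = 3\) and \(H\) is a regular neighbourhood of \(\Gamma\) in \(O\). Any two embeddings of a graph in a four-dimensional ball are ambient isotopic, again by general position. We can therefore assume that \(H\) is the standard neighbourhood of a planar wedge of circles, and take \(\gamma_i\) and \(\Delta_i\) in that plane. This proves the claim.

Near \(\gamma_i\), the normal bundle of \(\Delta_i\) inside the collar is an oriented subbundle of rank \(m-1\) of the normal bundle of \(\Delta_i\) in \(\R^n\). The latter is trivial and has rank \(n-2\). The subbundle extends over \(\Delta_i\): either \(m - 1 = n-2\), or the Grassmannian of oriented \((m-1)\)-planes in \(\R^{n-2}\) is simply connected because \(m - 1 \ge 2\). By the tubular neighbourhood theorem, we obtain disjoint embedded \(2\)-handles \(\Delta_i \times B^{m-1}_\varepsilon\), which meet \(H\) exactly in tubular neighbourhoods of the circles \(\gamma_i\) in \(\partial H\).

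Each of these \(2\)-handles cancels the corresponding \(1\)-handle \cite[theorem 5.4]{Milnor}. Their union with \(H\) is thus a ball \(H_\varepsilon\), once the corners have been rounded. The boundary has lost the sets \(\gamma_i \times B^{m-1}_\varepsilon\) and gained the sets \(\Delta_i \times \partial B^{m-1}_\varepsilon\). Hence \(\M(\partial H_\varepsilon - \partial H) = O(\varepsilon^{m-2})\).
\end{proof}

\begin{proof}[Proof of proposition~\ref{propositionApproximation}]
Take the components of the boundaries given by lemma~\ref{lemmaHandlebody}. They are circles if \(m = 1\). If \(m \ge 3\), first apply lemma~\ref{lemmaCancel} to each handlebody.
\end{proof}

The next statement contains the sufficiency part of theorem~\ref{theoremSpheres}.

\begin{proposition}
\label{propositionDetermine}
The closed connected oriented smooth \(m\)-dimensional submanifolds of \(\R^n\) determine \(D_k(\R^n)\). If \(m \ne 2\), so do the embedded \(m\)-spheres.
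\end{proposition}

\begin{proof}
Let \(u\) be continuous, and assume that \(\abs{\Sigma[u]} \le \Ha^m(\Sigma)\) for every \(\Sigma\) in the family under consideration. By proposition~\ref{propositionApproximation}, \(\abs{P[u]} \le \M(P)\) for every integral polyhedral cycle \(P\). The cycles of a finite complex form a vector space defined over the rationals, so this inequality extends to real polyhedral cycles. By the deformation theorem \cite[4.2.9]{Federer}, every \(m\)-cycle \(T\) is a weak limit of real polyhedral cycles with uniformly bounded supports and with mass at most \(C \M(T)\), where \(C\) depends only on \(n\). Therefore \(\abs{T[u]} \le C \M(T)\), and \(\norm{u}_{D_k} \le C\).
\end{proof}

\section{Necessity of the condition on the dimension}

We now prove theorems~\ref{theoremFunction} and~\ref{theoremSurface}. The first of them implies the necessity part of theorem~\ref{theoremSpheres}. Since the construction will also serve for theorem~\ref{theoremDensity}, we carry it out for \(2 \le m \le n-2\). It involves an integer \(q \ge 4\) and a parameter \(\delta \in (0, 1/2]\). The positive constants \(c\) and \(C\) may depend on \(n\) and \(q\), but never on \(\delta\).

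\subsection{A branched cell}
We write the points of \(\R^n\) as \((x,v) \in \R^m \times \R^{n-m}\), with \(x = (z,y) \in \C \times \R^{m-2}\), and we regard \(\C\) as a subspace of \(\R^{n-m}\). Set
\begin{gather*}
 U = \{ z \in \C \st \abs{z} < 2,\ \abs{z^q - 1} > 1/2 \}, \qquad V = U \times (-2,2)^{m-2},\\
 X = \{ (z,w) \in U \times \C \st z^q + w^q = 1 \}, \qquad Y = X \times (-2,2)^{m-2}.
\end{gather*}
The set \(U\) is a disc from which \(q\) smooth closed discs around the roots of unity have been removed. It contains the annulus \(\{3/2 < \abs{z} < 2\}\). The projection \(Y \to V\) is a covering of degree \(q\), and we give \(Y\) the induced orientation and flat metric. A loop around a root of unity permutes the sheets cyclically. Hence \(Y\) is the interior of a compact \emph{connected} manifold with corners, and the Poincar\'e inequality holds in \(BV(Y)\).

For \(z \in \bar U\), the \(q\) roots \(w\) of \(z^q + w^q = 1\) satisfy \(1/2 \le \abs{w} \le 3\), and their mutual distances are at least \(\sin(\pi/q) \ge 2/q\). Let \(\rho = 1/(3q)\) and define
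\begin{gather*}
 h(x,v) = \min \{ \abs{v/\delta - w} \st z^q + w^q = 1 \},\\
 W = \{ (x,v) \st x \in V,\ h(x,v) < 3\rho \},\\
 F = \{ (x,v) \st x \in \bar V,\ \rho \le h(x,v) \le 2\rho \}.
\end{gather*}
We call the compact set \(F\) the \emph{shell}. On \(W\), the minimum is achieved at a single root \(w\), and \(\pi(x,v) = (z,w,y)\) defines a smooth map \(\pi : W \to Y\) with \(\abs{D\pi} \le 1\) in operator norm. Moreover, \(h^2\) is smooth on \(W\), and
\begin{equation}
\label{eqTube}
 \abs{Dh} \le C/\delta \quad\text{and}\quad \abs{v} \le 4\delta \qquad \text{on } W.
\end{equation}

Fix a nonnegative function \(\chi \in C^\infty_c(V) \setminus \{0\}\), and a smooth nonincreasing function \(\psi\) equal to \(1\) on \([0,\rho]\) and to \(0\) on \([2\rho, \infty)\). Our basic test function is
\[
 g(x,v) = \delta\, \chi(x)\, \psi\bigl(h(x,v)\bigr).
\]
It belongs to \(C^\infty_c(W)\) and satisfies
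\begin{equation}
\label{eqGradient}
 \abs{Dg} \le C \quad \text{on } F, \qquad \abs{Dg} \le C\delta \quad \text{outside } F.
\end{equation}
Finally, let \(B = [-4,4]^n\), whose interior contains \(\bar W\), and let \(Q\) be the oriented cube \([-4,4]^m \times \{0\}\). We write \(dx = dx_1 \wedge \dotsb \wedge dx_m\).

\begin{lemma}
\label{lemmaCell}
There exists a polyhedral \(m\)-chain \(R\) with rational coefficients, supported in \(B \setminus F\), such that \(\partial R = \partial Q\),
\[
 \M(Q) \le \M(R) \le (1 + C\delta^2)\, \M(Q) \qquad\text{and}\qquad \abs{R[g]} \ge c\, \delta\, \M(Q).
\]
\end{lemma}

\begin{proof}
Let \(\eta : Q \to [0,1]\) be continuous, equal to \(1\) on \([-3,3]^m\) and to \(0\) on \(\partial Q\). Triangulate \(Q\) so that the branch locus \(\{z^q = 1\}\) lies in the \((m-2)\)-skeleton. On the interior of each \(m\)-simplex, the roots of \(z^q + w^q = 1\) form \(q\) continuous functions. They extend continuously to the closed simplex, since all the roots tend to \(0\) at the branch locus. For each such function \(w\), take the affine function that agrees with \(\delta \eta w\) at the vertices. Let \(qR\) be the sum of the oriented graphs of all these affine functions.

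On a common \((m-1)\)-face, the functions \(w\) of two adjacent simplices agree up to a permutation. Hence \(\partial R = \partial Q\). Since \(\abs{w} \le 1 + \abs{z} < 7\) on \(Q\), the chain \(R\) is supported in \(B\). If the triangulation is fine enough, independently of \(\delta\), then \(h < \rho\) on the part of \(\supp R\) above \(\bar V\). This shows that \(\supp R\) avoids \(F\), and that \(R(g \dif x) = \delta \int \chi\). The slopes of the affine functions are at most \(C\delta\), which gives the upper bound on the mass. The lower bound holds because \(R\) projects onto \(Q\).
\end{proof}

\subsection{Cycles that cross the cell}
Let \(S\) be an integral \(m\)-cycle. For \(t \in (\rho, 2\rho)\), the image under \(\pi\) of the restriction of \(S\) to \(W \cap \{h < t\}\) is a rectifiable current of top dimension in \(Y\). It is thus given by an \emph{integer-valued} function \(d_t \in L^1(Y)\): for every bounded \(m\)-form \(\zeta\) on \(Y\),
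\begin{equation}
\label{eqDegree}
 \int_Y d_t\, \zeta = \int_{W \cap \{h < t\}} \langle \pi^* \zeta, \vec S \rangle \dif \norm{S}.
\end{equation}
In particular, \(\norm{d_t}_{L^1(Y)} \le \norm{S}(B)\).

\begin{lemma}
\label{lemmaSlice}
For every integral \(m\)-cycle \(S\),
\begin{equation}
\label{eqVariation}
 \int_\rho^{2\rho} \abs{D d_t}(Y) \dif t \le \frac{C}{\delta}\, \norm{S}(F)
\end{equation}
and
\begin{equation}
\label{eqOscillation}
 \abs{S[g]} \le C\delta \int_\rho^{2\rho} \norm{d_t}_{L^1(Y)} \dif t + C\delta\, \norm{S}(F) + C\delta^2\, \norm{S}(B).
\end{equation}
\end{lemma}

\begin{proof}
Let \(\zeta\) be a smooth compactly supported \((m-1)\)-form on \(Y\). The support of \(\pi^*\zeta\) meets \(\{h \le 2\rho\}\) in a compact subset of \(W\). Since \(\partial S = 0\), for almost every \(t\) the integral \(\int_Y d_t\, d\zeta\) is the value of the slice \(\langle S, h, t \rangle\) on \(\pi^*\zeta\). The total variation \(\abs{Dd_t}(Y)\) is therefore bounded by the mass of this slice in \(W\). The estimate \eqref{eqVariation} follows from the slicing inequality \cite[4.2.1]{Federer} and from \eqref{eqTube}.

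We estimate the components of \(S[g]\) separately. By \eqref{eqDegree},
\[
 S(g \dif x) = -\delta \int_\rho^{2\rho} \psi'(t) \Bigl( \int_Y \chi\, d_t \Bigr) \dif t,
\]
which is bounded by the first term in \eqref{eqOscillation}. Every other coordinate \(m\)-covector is of the form \(dv_j \wedge \omega\), with \(\omega\) constant. As \(S\) vanishes on \(d(g\, v_j\, \omega)\), we have
\begin{equation}
\label{eqParts}
 S(g \dif v_j \wedge \omega) = - S(v_j \dif g \wedge \omega).
\end{equation}
By \eqref{eqTube} and \eqref{eqGradient}, \(\abs{v}\, \abs{Dg}\) is at most \(C\delta\) on \(F\) and at most \(C\delta^2\) elsewhere. This gives the last two terms in \eqref{eqOscillation}.
\end{proof}

The estimate \eqref{eqVariation} controls \(d_t\) up to an additive constant. For spheres, this constant is controlled by the following linear isoperimetric inequality, which is an instance of the straightening argument of \cite{Gromov}.

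\begin{lemma}
\label{lemmaPlanar}
Let \(Z\) be a closed oriented hyperbolic surface with area form \(\alpha\). There exists \(C > 0\) such that for every compact smooth subsurface \(\Omega \subseteq \Sph^2\) and every smooth map \(G : \Omega \to Z\),
\[
 \Bigabs{\int_\Omega G^* \alpha} \le C \length(G \vert_{\partial \Omega}).
\]
\end{lemma}

\begin{proof}
The area form of the hyperbolic plane has a primitive \(\lambda\) of norm one. For a closed curve \(\gamma\) in that plane, let \(a(\gamma) = \int_\gamma \lambda\) be the signed area that it encloses. This quantity is invariant under orientation-preserving isometries, and \(\abs{a(\gamma)} \le \length(\gamma)\). A geodesic polygon with \(N\) sides encloses a signed area at most \(\pi N\) in absolute value, as one sees by dividing it into triangles.

We can assume that \(\Omega\) is connected, so that each boundary circle bounds a disc in its complement. Let \(L = \length(G\vert_{\partial\Omega})\). If \(G\) is null-homotopic on a boundary circle, we extend \(G\) to the corresponding disc through the universal covering. This changes the integral by at most the length of the image of that circle. We can thus assume that \(G\) is essential on each of the \(\ell\) boundary circles. Then \(\ell \le L/s\), where \(s > 0\) is the systole of \(Z\).

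If \(\ell = 0\), the map \(G\) lifts to the hyperbolic plane and the integral vanishes. Otherwise, cut \(\Omega\) along \(\ell - 1\) disjoint arcs to obtain a disc, and lift \(G\) on this disc. The integral equals \(a(\gamma)\), where \(\gamma\) consists of at most \(2\ell\) lifts of boundary arcs and of \(\ell - 1\) pairs of lifts of the cuts. Replace each of these pieces by the geodesic with the same endpoints. The two members of a pair differ by a deck transformation and a change of orientation, so their replacements change \(a(\gamma)\) by opposite amounts. The replacement of the boundary arcs changes it by at most \(2L\). The resulting polygon has at most \(4\ell\) sides, and the integral is at most \(2L + 4\pi L/s\) in absolute value.
\end{proof}

\begin{proposition}
\label{propositionSphereCell}
Let \(m = 2\) and \(q = 4\). Let \(f : \Sph^2 \to \R^n\) be smooth, let \(S = f_\# \Sph^2\), and let \(\mu(E)\) be the integral of the Jacobian of \(f\) over \(f^{-1}(E)\). Then
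\begin{equation}
\label{eqCell}
 \abs{S[g]} \le C \bigl( \mu(F) + \delta^2 \mu(B) \bigr).
\end{equation}
\end{proposition}

\begin{proof}
Since \(\norm{S} \le \mu\), by lemma~\ref{lemmaSlice} it is enough to prove that
\begin{equation}
\label{eqGoal}
 \int_\rho^{2\rho} \norm{d_t}_{L^1(Y)} \dif t \le \frac{C}{\delta}\, \mu(F).
\end{equation}

Here \(Y = X\) is an open subset of the projective Fermat quartic \(Z\). This surface has genus three; we fix on it a hyperbolic metric with area form \(\alpha\). The set \(Z \setminus X\) consists of eight disjoint closed discs: four on which \(\abs{w}^4 \le 1/2\) and four on which \(\abs{z} \ge 2\). Choose a smooth map \(\kappa : Z \to Z\) that is homotopic to the identity and constant near each of these discs. Its differential is supported in a compact set \(X_0 \subset X\), and \(\int_X \kappa^*\alpha = \int_Z \alpha \ne 0\). By the Poincar\'e inequality,
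\begin{equation}
\label{eqPoincare}
 \norm{d_t}_{L^1(X)} \le C \Bigl( \abs{Dd_t}(X) + \Bigabs{\int_X d_t\, \kappa^*\alpha} \Bigr).
\end{equation}

Let \(b : X \to [0,1]\) be a smooth function equal to \(0\) on \(X_0\) and to \(1\) outside a compact subset of \(X\). On the open set \(f^{-1}(W)\), define
\[
 G = \kappa \circ \pi \circ f \qquad\text{and}\qquad \phi = (h^2 + b \circ \pi)^{1/2} \circ f.
\]
For \(t \in (\rho, 2\rho)\), the set \(\Omega_t = \{\phi \le t\}\) is compact. By Sard's theorem, it is a smooth subsurface of \(\Sph^2\) for almost every \(t\). The differential of \(G\) vanishes outside the set \(E = (\pi \circ f)^{-1}(X_0)\). At the points of \(E\) where \(\phi > 0\), the functions \(\phi\) and \(h \circ f\) have the same value and the same differential. In view of \eqref{eqDegree} and of lemma~\ref{lemmaPlanar}, for almost every \(t\),
\[
 \Bigabs{\int_X d_t\, \kappa^*\alpha} = \Bigabs{\int_{\Omega_t} G^*\alpha} \le C \length(G\vert_{\partial \Omega_t}).
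\]
Moreover, \(E \cap \{\rho < \phi < 2\rho\} \subset f^{-1}(F \cap W)\). The coarea formula and \eqref{eqTube} yield
\[
 \int_\rho^{2\rho} \length(G\vert_{\partial \Omega_t}) \dif t
 \le C \int_{f^{-1}(F \cap W)} \abs{d(h \circ f) \wedge df}
 \le \frac{C}{\delta}\, \mu(F).
\]
Together with \eqref{eqVariation} and \eqref{eqPoincare}, this proves \eqref{eqGoal}.
\end{proof}

\subsection{Iteration of the cell}
The main term in \eqref{eqCell} involves only the shell, which the chain \(R\) avoids. Cells inserted inside \(R\) therefore have shells disjoint from \(F\), and their contributions to the estimate do not pile up.

A similarity \(\Phi\) of ratio \(r\) acts on pairs \((S,\mu)\), formed of an \(m\)-cycle and a finite measure, by \((S, \mu) \mapsto (\Phi_\# S, r^m \Phi_\# \mu)\).

\begin{proposition}
\label{propositionIteration}
Let \(\mathcal{P}\) be a family of pairs \((S,\mu)\) that is invariant under similarities. Assume that for some \(q\) and \(C\), the estimate \eqref{eqCell} holds for every \((S,\mu) \in \mathcal{P}\) and every \(\delta \in (0,1/2]\). Then for every \(\Lambda > 0\), there exist an integral polyhedral \(m\)-cycle \(T \ne 0\) and a function \(u \in C^\infty_c(\R^n)\) such that
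\[
 \abs{T[u]} \ge \Lambda\, \M(T) \qquad\text{and}\qquad \abs{S[u]} \le \mu(\R^n) \quad \text{for every } (S,\mu) \in \mathcal{P}.
\]
\end{proposition}

\begin{proof}
Fix \(\delta\) and let \(N = \lceil \delta^{-2} \rceil\). We construct polyhedral cycles \(T_0, \dotsc, T_N\) with rational coefficients, and finite families \(\mathcal{A}_1, \dotsc, \mathcal{A}_N\) of similarities. For a similarity \(a\), we denote by \(B_a\), \(Q_a\), \(F_a\) and \(R_a\) the images of \(B\), \(Q\), \(F\) and \(R\), and we set \(g_a = g \circ a^{-1}\).

Let \(T_0\) be the boundary of an \((m+1)\)-simplex. Assume that \(T_{j-1}\) has been constructed, and that its support avoids all the shells introduced so far. We choose \(\mathcal{A}_j\) so that
\begin{itemize}
\item the cubes \(B_a\), \(a \in \mathcal{A}_j\), are pairwise disjoint and avoid the earlier shells;
\item the restriction of \(T_{j-1}\) to \(B_a\) is \(\theta_a Q_a\), for some rational \(\theta_a \ne 0\);
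\item \(\sum_{a \in \mathcal{A}_j} \abs{\theta_a}\, \M(Q_a) \ge \frac{1}{2} \M(T_{j-1})\).
\end{itemize}
This can be achieved with cubes of arbitrarily small diameter, by packing them along the interiors of the faces of \(T_{j-1}\). Define
\[
 T_j = T_{j-1} + \sum_{a \in \mathcal{A}_j} \theta_a (R_a - Q_a).
\]
By lemma~\ref{lemmaCell}, \(T_j\) is a cycle whose support avoids all the shells, including the new ones. By the same lemma,
\begin{gather}
\label{eqMass}
 \M(T_{j-1}) \le \M(T_j) \le (1 + C\delta^2)\, \M(T_{j-1}),\\
\label{eqGain}
 \sum_{a \in \mathcal{A}_j} \abs{T_j[g_a]} \ge c\, \delta\, \M(T_{j-1}),
\end{gather}
and each term of the last sum is nonzero.

Each \(R_a - Q_a\) is a cycle, so \((R_a - Q_a)[1] = 0\). If the new cubes have diameter at most \(r\), then for every Lipschitz function \(\varphi\),
\[
 \abs{T_j[\varphi] - T_{j-1}[\varphi]} \le C r \operatorname{Lip}(\varphi)\, \M(T_{j-1}).
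\]
We take \(r\) so small that \(\abs{T_j[g_a]} \ge (1 - \frac{1}{2N}) \abs{T_{j-1}[g_a]}\) for each of the finitely many \(a\) in the earlier families. This completes the construction.

Let \(\mathcal{A} = \mathcal{A}_1 \cup \dotsb \cup \mathcal{A}_N\). By \eqref{eqMass}, \(\M(T_N) \le C \M(T_0)\). By \eqref{eqGain} and the choice of the diameters,
\begin{equation}
\label{eqLower}
 \sum_{a \in \mathcal{A}} \abs{T_N[g_a]} \ge c N \delta\, \M(T_0) \ge \frac{c}{\delta}\, \M(T_N).
\end{equation}
On the other hand, the shells \(F_a\) are pairwise disjoint, and no point lies in more than \(N\) cubes \(B_a\). By \eqref{eqCell} and the invariance of \(\mathcal{P}\), we have for every \((S,\mu) \in \mathcal{P}\),
\begin{equation}
\label{eqUpper}
 \sum_{a \in \mathcal{A}} \abs{S[g_a]} \le C \sum_{a \in \mathcal{A}} \bigl( \mu(F_a) + \delta^2 \mu(B_a) \bigr) \le C (1 + N\delta^2)\, \mu(\R^n) \le C'\, \mu(\R^n).
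\end{equation}

By \eqref{eqLower}, there is a coordinate \(m\)-covector \(\xi\) such that
\[
 \sum_{a \in \mathcal{A}} \abs{\langle \xi, T_N[g_a] \rangle} \ge \frac{c}{\delta}\, \M(T_N).
\]
Let \(\epsilon_a\) be the sign of \(\langle \xi, T_N[g_a] \rangle\), and set \(u = \frac{1}{C'} \sum_a \epsilon_a g_a\). Then \(\abs{S[u]} \le \mu(\R^n)\) by \eqref{eqUpper}, while \(\abs{T_N[u]} \ge c\,\delta^{-1} \M(T_N)\). It remains to take \(\delta\) small and to let \(T\) be a multiple of \(T_N\) with integer coefficients.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theoremFunction}]
By proposition~\ref{propositionSphereCell}, proposition~\ref{propositionIteration} applies to the pairs associated with smooth maps \(f : \Sph^2 \to \R^n\). Let \(T_i\) and \(u_i\) be the cycle and the function obtained for \(\Lambda = 4^i\), \(i \ge 1\). A Lipschitz map can be approximated by smooth maps uniformly and in \(W^{1,2}\). Hence
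\begin{equation}
\label{eqLipschitz}
 \abs{(f_\# \Sph^2)[u_i]} \le \Area(f) \qquad \text{for every Lipschitz map } f : \Sph^2 \to \R^n.
\end{equation}
After translations, the sets \(\supp T_i \cup \supp u_i\) are pairwise disjoint and tend to infinity. The function \(u = \sum_{i \ge 1} 2^{-i} u_i\) is then smooth and satisfies the required inequality. Since \(\abs{T_i[u]} \ge 2^i \M(T_i)\), by \eqref{eqEasy} it does not belong to \(D_{n-2}(\R^n)\).
\end{proof}

\begin{proof}[Proof of theorem~\ref{theoremSurface}]
In the preceding proof, fix \(i\) such that \(4^i > \Lambda\). Proposition~\ref{propositionApproximation}, applied to \(T_i\), gives a closed connected oriented surface \(\Sigma\) such that \(\abs{\Sigma[u_i]} \ge \Lambda\, \Ha^2(\Sigma)\). Since \(u_i \in C^\infty_c(\R^n)\), the quantity \(\Sigma[u_i]\) is the limit of the corresponding quantities for the approximating sums. The conclusion follows from \eqref{eqLipschitz}.
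\end{proof}

\section{Oscillations on smaller families of surfaces}

\subsection{Cycles of bounded density}
When the number of sheets is large, a cycle of bounded density does not have enough mass to follow the cell. This observation replaces lemma~\ref{lemmaPlanar}.

\begin{proof}[Proof of theorem~\ref{theoremDensity}]
Fix \(K\). If \(S\) has density at most \(K\), then
\[
 \norm{d_t}_{L^1(Y)} \le \norm{S}(B) \le K (5\sqrt{n})^m.
\]
The volume of \(Y\) is \(q\) times that of \(V\), and the latter is bounded from below independently of \(q\). We choose \(q\) so that the volume of \(Y\) is at least \(2K(5\sqrt n)^m\). Since \(d_t\) takes integer values, it vanishes on at least half of \(Y\). By the Poincar\'e inequality, \(\norm{d_t}_{L^1(Y)} \le C \abs{Dd_t}(Y)\). Lemma~\ref{lemmaSlice} then gives \eqref{eqCell} with \(\mu = \norm{S}\).

The density bound is invariant under similarities, so proposition~\ref{propositionIteration} applies. Let \(T_i\) and \(u_i\) be obtained for \(K = i\) and \(\Lambda = 4^i\). We translate them as in the proof of theorem~\ref{theoremFunction}, and we set \(u = \sum_{i \ge 1} 2^{-i} u_i\). As before, \(u \notin D_k(\R^n)\). If \(S\) has density at most \(K\), then
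\[
 \abs{S[u]} \le \Bigl( 1 + \sum_{i < K} 2^{-i} \norm{u_i}_{L^\infty} \Bigr) \M(S). \qedhere
\]
\end{proof}

\subsection{Round spheres}
Round spheres are insufficient for an elementary reason.

\begin{proposition}
\label{propositionRound}
Let \(1 \le k \le n-1\). The function \(u(x) = \log(1 + \abs{x_1})\) does not belong to \(D_k(\R^n)\), although \(\abs{\Sigma[u]} \le C\, \Ha^m(\Sigma)\) for every round \(m\)-sphere \(\Sigma\).
\end{proposition}

\begin{proof}
If \(T\) is the boundary of \([0,r]^{m+1} \times \{0\}\), then \(\abs{T[u]} \ge r^m \log(1+r)\) and \(\M(T) = 2(m+1) r^m\). By \eqref{eqEasy}, \(u \notin D_k(\R^n)\).

On a round sphere \(\Sigma\) we have \(x_1 = a + s\theta\), where \(s \ge 0\) and \(\theta\) is a coordinate function of the unit sphere \(\Sph^m\). Let \(L = 1 + \abs{a} + s\). If \(\abs{a} \ge 2s\), then \(0 \le \log L - u \le \log 3\) on \(\Sigma\). Otherwise,
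\[
 0 \le \log L - u \le \log \frac{1 + 3s}{1 + s \abs{\theta + a/s}} \le \log^+ \frac{3}{\abs{\theta + a/s}}.
\]
The distribution of \(\theta\) has a density in \(L^p\) for some \(p > 1\). The average of \(\abs{u - \log L}\) on \(\Sigma\) is thus bounded independently of \(a\) and \(s\). We conclude since \(\Sigma[1] = 0\).
\end{proof}

\subsection{Planes}
The identity \eqref{eqParts} also settles the question of traces.

\begin{proposition}
\label{propositionTrace}
Let \(1 \le k \le n-1\). There exists a sequence \((u_N)_{N \ge 1}\) in \(C^\infty_c(\R^n)\), bounded in \(D_k(\R^n)\), whose restrictions to \(\R^{n-k} \times \{0\}\) are unbounded in \(\mathrm{BMO}(\R^{n-k})\). Moreover, \((\abs{u_N})_{N \ge 1}\) is unbounded in \(D_k(\R^n)\).
\end{proposition}

\begin{proof}
Let \(\zeta \in C^\infty_c(\R^m)\) be equal to \(1\) on \([0,2\pi]^m\). Let \(\beta \in C^\infty_c(\R^{n-m})\) be equal to \(1\) for \(\abs{v} \le 1/2\) and to \(0\) for \(\abs{v} \ge 1\). Define
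\begin{align*}
 u_N(x,v) &= \zeta(x) \sum_{j=1}^N \beta(2^j v) \cos(2^j x_1),\\
 p_N(x,v) &= \zeta(x) \sum_{j=1}^N 2^{-j} \beta(2^j v) \sin(2^j x_1).
\end{align*}
Only the indices with \(2^j \abs{v} \le 1\) contribute, so \(\abs{v}\, \abs{Du_N} \le C\). By \eqref{eqParts}, applied to \(u_N\), we get \(\abs{T(u_N \dif v_j \wedge \omega)} \le C \M(T)\) for every \(m\)-cycle \(T\) and every coordinate \((m-1)\)-covector \(\omega\). At each point, at most two of the vectors \(D\beta(2^j v)\) are nonzero. The form
\[
 u_N \dif x - d(p_N \dif x_2 \wedge \dotsb \wedge dx_m)
\]
is therefore bounded uniformly in \(N\), and \(\abs{T(u_N \dif x)} \le C \M(T)\). This proves that \(\norm{u_N}_{D_k} \le C\).

By the equivalence of the \(L^1\) and \(L^2\) norms of lacunary series \cite[chapter V, \S 8]{Zygmund},
\[
 \int_{[0,2\pi]^m} \abs{u_N(x,0)} \dif x \ge c \sqrt{N}.
\]
The functions \(u_N(\cdot,0)\) vanish outside a fixed compact set, so they are unbounded in \(\mathrm{BMO}(\R^m)\). Finally, let \(T\) be the boundary of \([0,2\pi]^m \times [0,1]e\), where \(e \in \R^{n-m}\) is a unit vector. Only the face \(\{v = 0\}\) contributes to \(T(\abs{u_N} \dif x)\), whose absolute value is thus at least \(c\sqrt N\). The last assertion follows from \eqref{eqEasy}.
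\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCD}
F.~Almgren, W.~Browder, G.~Caldini and C.~De Lellis, \emph{Optimal smooth approximation of integral cycles}, arXiv:2411.17678.

\bibitem{BB2004}
J.~Bourgain and H.~Brezis, \emph{New estimates for the Laplacian, the div--curl, and related Hodge systems}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004), 539--543.

\bibitem{BBM2004}
J.~Bourgain, H.~Brezis and P.~Mironescu, \emph{\(H^{1/2}\) maps with values into the circle: minimal connections, lifting, and the Ginzburg--Landau equation}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{99} (2004), 1--115.

\bibitem{BVS}
P.~Bousquet and J.~Van Schaftingen, \emph{Hardy--Sobolev inequalities for vector fields and canceling linear differential operators}, Indiana Univ. Math. J. \textbf{63} (2014), 1419--1445.

\bibitem{Butaev}
A.~Butaev, \emph{On some refinements of the embedding of critical Sobolev spaces into BMO}, Pacific J. Math. \textbf{298} (2019), 1--26.

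\bibitem{Federer}
H.~Federer, \emph{Geometric measure theory}, Springer, New York, 1969.

\bibitem{Gromov}
M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{56} (1982), 5--99.

\bibitem{HS}
F.~Hernandez and D.~Spector, \emph{Fractional integration and optimal estimates for elliptic systems}, Calc. Var. Partial Differential Equations \textbf{63} (2024).

\bibitem{Hirsch}
M.~W. Hirsch, \emph{Differential topology}, Springer, New York, 1976.

\bibitem{Milnor}
J.~Milnor, \emph{Lectures on the \(h\)-cobordism theorem}, Princeton University Press, Princeton, 1965.

\bibitem{Schioppa}
A.~Schioppa, \emph{Unrectifiable normal currents in Euclidean spaces}, arXiv:1608.01635.

\bibitem{Smirnov}
S.~K. Smirnov, \emph{Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows}, St. Petersburg Math. J. \textbf{5} (1994), 841--867.

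\bibitem{VS2004}
J.~Van Schaftingen, \emph{Estimates for \(L^1\)-vector fields}, C. R. Math. Acad. Sci. Paris \textbf{339} (2004), 181--186.

\bibitem{VS2006}
J.~Van Schaftingen, \emph{Function spaces between BMO and critical Sobolev spaces}, J. Funct. Anal. \textbf{236} (2006), 490--516.

\bibitem{White}
B.~White, \emph{Existence of least-area mappings of \(N\)-dimensional domains}, Ann. of Math. (2) \textbf{118} (1983), 179--185.

\bibitem{Young}
R.~Young, \emph{Quantitative nonorientability of embedded cycles}, Duke Math. J. \textbf{167} (2018), 41--108.

\bibitem{Zygmund}
A.~Zygmund, \emph{Trigonometric series}, vol.~I, second edition, Cambridge University Press, Cambridge, 1959.

\end{thebibliography}

\end{document}
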